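\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ten}{\operatorname{Ten}}
\newcommand{\trk}{\operatorname{trk}}
\newcommand{\wrk}{\operatorname{wrk}}
\newcommand{\Pot}{\operatorname{Pot}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
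\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Barriers for rank methods, via the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garg, Makam, Oliveira and Wigderson proved that a linear map from $d$-tensors
of local dimension $n$ to $k$-tensors cannot certify a rank lower bound above
$k^d n^{\lfloor (k-1)d/k\rfloor}$. Their proof expands a family of rank
decompositions in power series, using the Nullstellensatz, generic smoothness
and \'etale morphisms.

We give a short proof that uses neither algebraic geometry nor power series: we
take one decomposition, at a generic point, and differentiate it $d$ times. The
proof gives the same bound, covers the three variants involving Waring rank, and
works over every field of characteristic zero. The same tools give a short proof
of their ``numeric to symbolic'' transfer theorem, again without assuming that
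the field is algebraically closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

When a family of lower bound techniques stops making progress, one would like a
theorem that explains why. In arithmetic complexity, a prominent family consists
of the \emph{rank methods}, which send the object of interest through a linear
map and measure the rank of the resulting matrix. Efremenko, Garg, Oliveira and
Wigderson~\cite{EGOW18} showed that for tensors and polynomials of constant
degree, these methods beat simple flattening by at most a constant factor.

One might hope to do better by mapping to $k$-tensors, and \emph{lifting} lower
bounds from there. Garg, Makam, Oliveira and Wigderson~\cite{GMOW19} proved a
barrier for this too. The difficulty is that for $k\geq3$ the tensors of rank at
most $a$ need not form a closed set, and there is no formula in terms of minors
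for their decompositions. In~\cite{GMOW19} this is overcome with algebraic
geometry. The purpose of this paper is to show that the product rule and a little
field theory are enough.

Throughout, $\F$ is an arbitrary field of characteristic zero, and $n,d,m,k$ are
positive integers.

\subsection{Ranks and rank methods}
Write $\Ten(n,d)=(\F^n)^{\otimes d}$, and write $P(n,d)$ for the space of forms
of degree $d$ in $\F[x_1,\dots,x_n]$.

\begin{definition}[Tensor rank and Waring rank]
The \emph{simple} elements of $\Ten(n,d)$ are the tensors
$\bu_1\otimes\dots\otimes\bu_d$. The simple elements of $P(n,d)$ are the forms
$\lambda\ell^d$, with $\lambda\in\F$ and $\ell$ linear. The least number of
simple elements that sum to $v$ is denoted $\trk(v)$ for tensors and $\wrk(v)$
for forms.
\end{definition}

Over an algebraically closed field $\lambda$ can be absorbed into $\ell$, so
these are the ranks used in~\cite{GMOW19}. The simple elements span in both
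cases; for forms, see~\eqref{eq:polar}.

\begin{definition}[Rank methods and potency \cite{GMOW19}]
Let $V$ be $\Ten(n,d)$ or $P(n,d)$, and let $S$ be its set of simple elements.
A \emph{$T_k$-rank method} is a nonzero linear map $\phi:V\to\Ten(m,k)$, with
measure $\mu_\phi(v)=\trk(\phi(v))$. A \emph{$W_k$-rank method} is a nonzero
linear map $\phi:V\to P(m,k)$, with measure $\mu_\phi(v)=\wrk(\phi(v))$.
Writing $\mu_\phi(U)=\max_{v\in U}\mu_\phi(v)$, the \emph{potency} of $\phi$ is
\[
\Pot(\phi)=\mu_\phi(V)/\mu_\phi(S).
\]
\end{definition}

By sub-additivity, $v$ has rank at least $\mu_\phi(v)/\mu_\phi(S)$. The potency
is the largest lower bound that $\phi$ can give in this way.

\subsection{Statements of main results}

\begin{theorem}\label{thm:T}
Let $\F$ be any field of characteristic zero, and let $V$ be $\Ten(n,d)$ or
$P(n,d)$. Every $T_k$-rank method $\phi:V\to\Ten(m,k)$ satisfies
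\[
\Pot(\phi)\leq k^d\, n^{\lfloor (k-1)d/k\rfloor}.
\]
\end{theorem}

\begin{theorem}\label{thm:W}
With $\F$ and $V$ as above, every $W_k$-rank method $\phi:V\to P(m,k)$ satisfies
\[
\Pot(\phi)\leq 2^{k-1}k^d\, n^{\lfloor (k-1)d/k\rfloor}.
\]
\end{theorem}

For algebraically closed $\F$, these are the four main results
of~\cite{GMOW19}, namely Theorems~1.14, 1.16, 1.18 and~1.19 there. The constants
for $V=\Ten(n,d)$ are identical. For $V=P(n,d)$ those theorems are stated with
an unspecified constant $B_{d,k}$, and we obtain $B_{d,k}=k^d$, with no attempt
to optimize it. Over other fields, such as $\Q$ or $\R$, all ranks in our
statements are taken over $\F$ itself.

\subsection{The transfer theorem}
The barriers in~\cite{GMOW19} are deduced from the following statement, proved
there for algebraically closed $\F$ as Theorem~1.21. We do not need it for the
barriers, but it follows quickly from the same tools.

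\begin{theorem}\label{thm:transfer}
Let $\F$ be any field of characteristic zero. Let $L:\F^n\to\F^m$ and
$M:\F^r\to\F^m$ be polynomial maps with $\im(L)\subseteq\im(M)$. Then there are
a point $\bc\in\F^n$ and power series $p_1,\dots,p_r\in\F[[t_1,\dots,t_n]]$ with
\[
L(\bc+\bt)=M(p_1(\bt),\dots,p_r(\bt)).
\]
\end{theorem}

We do not revisit the additional results of~\cite{GMOW19} on border rank, cactus
rank and elusive functions.

\subsection{Related work}
We know of no proof of the barriers for $k\geq3$ other than that
of~\cite{GMOW19}. For $k=2$, Buczy\'nski~\cite{Buc26} derives barriers from
cactus varieties. For $k=2$, $d=3$ and $\F=\C$, Lovitz~\cite{Lov26} obtains the
much sharper bound $2n-2+2/(n+1)$ by a moment estimate for matrices.

The plan of decomposing the image of a generic simple element comes
from~\cite{EGOW18}. From~\cite{GMOW19} we keep the idea of passing to an
extension of the function field, the pigeonhole count over set partitions, and
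the reduction of Theorem~\ref{thm:W} to Theorem~\ref{thm:T}. Cohen and
Moshkovitz~\cite{CM23} also differentiate rank decompositions, in their case
rational decompositions of matrices, in order to bound partition rank.

Our tools are classical. The field in Lemma~\ref{lem:generic} is an ultrapower,
and its two properties are instances of \L{}o\'s's theorem~\cite{Los55}.
Lemma~\ref{lem:extend} is the textbook extension of
derivations~\cite[Ch.~VIII, \S5]{Lang02}. The map in Section~\ref{sec:taylor} is
the Taylor morphism of differential algebra; see~\cite[\S3]{LST24}. What is new
here is their combination with Lemma~\ref{lem:product}. We prove everything we
use, apart from Zorn's lemma and, for Theorem~\ref{thm:transfer} only, Hilbert's
basis theorem.

\subsection{Organization}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:ideas} compares
the two proofs. Section~\ref{sec:fields} contains two lemmas on fields and the
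proof of Theorem~\ref{thm:transfer}. Theorems~\ref{thm:T} and~\ref{thm:W} are
proved in Sections~\ref{sec:T} and~\ref{sec:W}.

\section{Notation}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$ and use boldface for tuples. For a field $\K$, we
put $\Ten_\K(m,k)=(\K^m)^{\otimes k}$ and write $\trk_\K$ for tensor rank over
$\K$. A \emph{derivation} is an additive map $D$ with $D(xy)=xD(y)+yD(x)$.
Derivations of $\K$ act on vectors and tensors entry by entry, so that
\begin{equation}\label{eq:rule}
D(\bu_1\otimes\dots\otimes\bu_k)
=\sum_{j=1}^k\bu_1\otimes\dots\otimes D\bu_j\otimes\dots\otimes\bu_k.
\end{equation}

\section{The previous proof and the new idea}\label{sec:ideas}

Consider a method $\phi:\Ten(n,d)\to\Ten(m,k)$. Put $a=\mu_\phi(S)$ and
$L(\bz)=\phi(\bz_1\otimes\dots\otimes\bz_d)$, where
$\bz_t=(z_{t,1},\dots,z_{t,n})$. Every evaluation of $L$ has rank at most $a$.

\subsection{The proof through power series}
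The argument of~\cite{GMOW19} has three steps.
\begin{enumerate}
\item \textbf{Algebraic functions.} By the Nullstellensatz, $L(\bz)$ is a sum of
$a$ simple tensors over the algebraic closure of $\F(\bz)$.
\item \textbf{Power series.} The entries of this decomposition are functions on
a variety lying over affine space. A dimension count and generic smoothness give
a point where the projection is \'etale. The isomorphism of completed local
rings at that point turns the entries into power series.
\item \textbf{Subspaces.} One extracts the set-multilinear part of the
expansion, builds subspaces from its coefficient vectors, shows that their sum
contains $\phi(V)$, and bounds the ranks in each subspace.
\end{enumerate}

\subsection{Differentiating one decomposition}
Each $\phi(T)$ is a linear combination of $d$-th partial derivatives of $L$. So
it is enough to be able to differentiate a decomposition of $L$, and this does
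not require its entries to be functions of any kind.

The case $\F=\C$ shows this clearly. Let $\F_0$ be the countable field generated
by the entries of the matrix of $\phi$. Choose the $z_{t,i}$ to be
\emph{complex numbers}, algebraically independent over $\F_0$. Then $X=L(\bz)$
is a numeric tensor of rank at most $a$. The partial derivatives
$\partial/\partial z_{t,i}$ of the field $\F_0(\bz)$ extend to derivations
$D_{t,i}$ of $\C$ (Lemma~\ref{lem:extend}), and by multilinearity
\[
\phi(T)=\sum_{i_1,\dots,i_d}T_{i_1\dots i_d}\,D_{1,i_1}\cdots D_{d,i_d}X .
\]
Now apply the product rule to each of the $a$ simple terms of $X$. There are
$k^d$ ways to distribute $d$ derivations among $k$ factors. In each of them some
factor receives at least $d/k$ derivations, and the sum over their indices can
be carried out inside that factor. This leaves at most
$n^{\lfloor(k-1)d/k\rfloor}$ simple terms (Lemma~\ref{lem:product}), which
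proves the barrier over $\C$.

A field such as $\overline{\Q}$ has no algebraically independent elements. For a
general $\F$ we therefore adjoin them first, in a way that does not lower ranks
(Lemma~\ref{lem:generic}).

\section{Generic points and derivations}\label{sec:fields}

\subsection{A field containing a generic point}

\begin{lemma}\label{lem:generic}
Let $\bz=(z_1,\dots,z_N)$ be indeterminates. There is a field
$\K\supseteq\F(\bz)$ with the following properties.
\begin{enumerate}
\item[(a)] If $L:\F^N\to\F^s$ and $M:\F^r\to\F^s$ are polynomial maps with
$\im(L)\subseteq\im(M)$, then $L(\bz)=M(\bb)$ for some $\bb\in\K^r$.
\item[(b)] If finitely many polynomials over $\F$ have a common zero over $\K$,
then they have one over $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the ring of \emph{all} functions $\F^N\to\F$. Since $\F$ is infinite,
$\F[\bz]$ is a subring of $R$. Finitely many functions generate the unit ideal
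of $R$ exactly when they have no common zero, because the coefficients can be
chosen separately at each point.

For nonzero $h\in\F[\bz]$, let $\chi_h\in R$ be the indicator function of the
set $\{h=0\}$. Any finitely many $\chi_h$ have a common zero, namely a point
where the product of the $h$'s is nonzero. Hence some maximal ideal $\mm$
contains all the $\chi_h$. Put $\K=R/\mm$. As $h$ and $\chi_h$ have no common
zero, $h\notin\mm$. So $\F[\bz]$ embeds in $\K$, and therefore so does
$\F(\bz)$.

For (a), choose for each $\bc\in\F^N$ any $\by(\bc)\in\F^r$ with
$M(\by(\bc))=L(\bc)$. Then $\by\in R^r$ and $M(\by)=L(\bz)$. Reduce modulo
$\mm$.

For (b), lift a common zero of $g_1,\dots,g_q$ over $\K$ to a tuple $\by$ of
functions. The functions $g_1(\by),\dots,g_q(\by)$ lie in $\mm$, so they all
vanish at some $\bc\in\F^N$. Then $\by(\bc)$ is a common zero over $\F$.
\end{proof}

\subsection{Extending derivations}

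\begin{lemma}\label{lem:extend}
Let $\E\subseteq\K$ be fields of characteristic zero. Every derivation
$D:\E\to\K$ extends to a derivation of $\K$.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to extend $D$ to a derivation $\E(\theta)\to\K$, for
a single $\theta\in\K$. For $g\in\E[x]$, let $g^D$ be obtained by applying $D$
to the coefficients. For any $w\in\K$, the additive map
\[
\delta(g)=g^D(\theta)+g'(\theta)\,w
\]
agrees with $D$ on $\E$ and satisfies
$\delta(gh)=g(\theta)\delta(h)+h(\theta)\delta(g)$. We wish to set
$D(g(\theta))=\delta(g)$. If $\theta$ is transcendental over $\E$, this is well
defined for any $w$, and it extends to $\E(\theta)$ by the quotient rule. If
$\theta$ has minimal polynomial $f$, then $f'(\theta)\neq0$ because the
characteristic is zero. Take $w=-f^D(\theta)/f'(\theta)$. Then $\delta$ vanishes
on $f$, hence on all multiples of $f$, so $D$ is well defined on
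$\E[\theta]=\E(\theta)$.
\end{proof}

\subsection{Power series from derivations}\label{sec:taylor}
This subsection is not used in the proofs of the barriers.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Lemma~\ref{lem:generic}(a), with $N=n$, gives $L(\bz)=M(\bb)$ with
$\bb\in\K^r$. Extend each $\partial/\partial z_j$ to a derivation $D_j$ of the
field $\F(\bz,\bb)$. Let $h\in\F[\bz,\bb]$ be a nonzero common denominator of
the elements $D_jb_i$, and put $A=\F[\bz,\bb,1/h]\subseteq\K$. Each $D_j$ maps
$\F[\bz,\bb]$ into $A$, and $D_j(1/h)=-D_j(h)/h^2$, so $D_j(A)\subseteq A$.

By Hilbert's basis theorem, the ideal of relations among the generators
$\bz,\bb,1/h$ is finitely generated. Hence Lemma~\ref{lem:generic}(b) gives an
$\F$-algebra homomorphism $\ev:A\to\F$. Define $\tau:A\to\F[[\bt]]$ by
\[
\tau(f)=\sum_{e_1,\dots,e_n\geq0}\ev\bigl(D_1^{e_1}\cdots D_n^{e_n}f\bigr)\,
\frac{t_1^{e_1}\cdots t_n^{e_n}}{e_1!\cdots e_n!}.
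\]
The Leibniz formula $D^e(fg)=\sum_i\binom{e}{i}(D^if)(D^{e-i}g)$, applied to
$D_n,\dots,D_1$ in turn, shows that $\tau$ is an $\F$-algebra homomorphism. Also
$\tau(z_j)=c_j+t_j$, where $c_j=\ev(z_j)$. Applying $\tau$ to $L(\bz)=M(\bb)$
gives $L(\bc+\bt)=M(\tau(b_1),\dots,\tau(b_r))$.
\end{proof}

\section{Barriers for tensor rank methods}\label{sec:T}

Put $\Gamma=k^d\,n^{\lfloor(k-1)d/k\rfloor}$.

\subsection{Derivatives of a tensor of low rank}

\begin{lemma}\label{lem:product}
Let $D_{t,i}$, for $t\in[d]$ and $i\in[n]$, be derivations of a field $\K$, and
let
\[
\Delta=\sum_{\bi\in[n]^d}\lambda_{\bi}\,D_{1,i_1}\cdots D_{d,i_d}
\qquad(\lambda_\bi\in\K).
\]
Then $\trk_\K(\Delta X)\leq\Gamma\cdot\trk_\K(X)$ for every
$X\in\Ten_\K(m,k)$.
\end{lemma}

The derivations need not commute, and need not be distinct.

\begin{proof}
Since $\Delta$ is additive, we may assume $X=\bu_1\otimes\dots\otimes\bu_k$.
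For $I\subseteq[d]$, let $D_{\bi}^{I}$ be the product
$D_{1,i_1}\cdots D_{d,i_d}$ with the factors $t\notin I$ deleted. It depends
only on the indices $(i_t)_{t\in I}$. Applying~\eqref{eq:rule} $d$ times,
\[
\Delta X=\sum_{I_1\sqcup\dots\sqcup I_k=[d]}\ \sum_{\bi\in[n]^d}
\lambda_\bi\; D_\bi^{I_1}\bu_1\otimes\dots\otimes D_\bi^{I_k}\bu_k ,
\]
where the outer sum has $k^d$ terms (parts may be empty). Fix one partition.
Some part has size at least $\lceil d/k\rceil$; by symmetry, say it is $I_1$.
The inner sum equals
\[
\sum_{(i_t)_{t\notin I_1}}
\Bigl(\sum_{(i_t)_{t\in I_1}}\lambda_\bi\,D_\bi^{I_1}\bu_1\Bigr)
\otimes D_\bi^{I_2}\bu_2\otimes\dots\otimes D_\bi^{I_k}\bu_k .
\]
This is a sum of $n^{d-|I_1|}$ simple tensors, and
$d-|I_1|\leq d-\lceil d/k\rceil=\lfloor(k-1)d/k\rfloor$.
\end{proof}

\subsection{The bound on potency}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $a=\mu_\phi(S)$ and $v\in V$. We must show that
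$\trk(\phi(v))\leq\Gamma a$. Define a polynomial map $L$ by
\[
L(\bz)=\phi(\bz_1\otimes\dots\otimes\bz_d)
\qquad\text{or}\qquad
L(\bz)=\phi\bigl((z_1x_1+\dots+z_nx_n)^d\bigr),
\]
according as $V=\Ten(n,d)$ or $V=P(n,d)$. Take $\K\supseteq\F(\bz)$ from
Lemma~\ref{lem:generic}. By Lemma~\ref{lem:extend}, let $D_{t,i}$ be a
derivation of $\K$ extending $\partial/\partial z_{t,i}$ in the first case, and
$\partial/\partial z_i$ in the second. With $\be_1,\dots,\be_n$ the standard
basis of $\F^n$, we have
\[
D_{1,i_1}\cdots D_{d,i_d}L(\bz)=\phi(\be_{i_1}\otimes\dots\otimes\be_{i_d})
\qquad\text{or}\qquad d!\,\phi(x_{i_1}\cdots x_{i_d}),
\]
respectively. These tensors span $\phi(V)$, so $\phi(v)=\Delta L(\bz)$ for an
operator $\Delta$ as in Lemma~\ref{lem:product}.

Let $M_q$ be the polynomial map that sends $qk$ vectors $\bu_{p,j}$ of length
$m$ to $\sum_{p=1}^q\bu_{p,1}\otimes\dots\otimes\bu_{p,k}$. Over any field, its
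image is the set of tensors of rank at most $q$. Since
$\im(L)\subseteq\im(M_a)$, Lemma~\ref{lem:generic}(a) gives
$\trk_\K(L(\bz))\leq a$. Lemma~\ref{lem:generic}(b), applied to the equations
$M_q(\by)=\phi(v)$ with $q=\trk_\K(\phi(v))$, gives the first inequality in
\[
\trk(\phi(v))\leq\trk_\K(\phi(v))=\trk_\K(\Delta L(\bz))
\leq\Gamma\cdot\trk_\K(L(\bz))\leq\Gamma a.\qedhere
\]
\end{proof}

\section{Barriers for Waring rank methods}\label{sec:W}

It remains to compare Waring rank with tensor rank, as
in~\cite[\S6]{GMOW19}. We use the classical polarization identity
\begin{equation}\label{eq:polar}
2^{k-1}k!\;\ell_1\cdots\ell_k=\sum_{\sigma_2,\dots,\sigma_k\in\{\pm1\}}
\sigma_2\cdots\sigma_k\,(\ell_1+\sigma_2\ell_2+\dots+\sigma_k\ell_k)^k .
\end{equation}
To check it, expand the right side. A monomial survives the sum only if each of
$\ell_2,\dots,\ell_k$ has odd exponent, and the only such monomial of degree $k$
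is $\ell_1\cdots\ell_k$.

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Identify linear forms with vectors in $\F^m$. For $f\in P(m,k)$, let $\iota(f)$
be the tensor with entries
$\frac1{k!}\partial_{x_{i_1}}\cdots\partial_{x_{i_k}}f$. The map $\iota$ is
linear and $\iota(\ell^k)=\ell^{\otimes k}$, so $\trk(\iota(f))\leq\wrk(f)$.
The linear map $\ell_1\otimes\dots\otimes\ell_k\mapsto\ell_1\cdots\ell_k$ sends
$\iota(f)$ back to $f$, since it does so on powers and these span. Hence $f$ is
a sum of $\trk(\iota(f))$ products of linear forms, and~\eqref{eq:polar} gives
$\wrk(f)\leq2^{k-1}\trk(\iota(f))$. Applying Theorem~\ref{thm:T} to
$\iota\circ\phi$, we conclude that
\[
\mu_\phi(V)\leq2^{k-1}\mu_{\iota\circ\phi}(V)
\leq2^{k-1}\Gamma\,\mu_{\iota\circ\phi}(S)
\leq2^{k-1}\Gamma\,\mu_\phi(S).\qedhere
\]
\end{proof}

\begin{remark}
Characteristic zero is used in an essential way in Lemma~\ref{lem:extend}.
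Theorem~\ref{thm:transfer} is false over $\overline{\F}_p$: the maps $L(z)=z$
and $M(y)=y^p$ have the same image, but the $p$-th power of a power series has
no linear term. We do not know whether Theorem~\ref{thm:T} holds over
$\overline{\F}_p$ for $k\geq3$.
\end{remark}

\end{document}
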